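\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thm}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Ct}{\mathcal{C}^{\mathrm{top}}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\fin}{\hfill$\Diamond$\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.} }

\begin{document}
\title[Satellite operators of winding number one]{A Fox--Milnor obstruction to
additivity for satellite operators of winding number one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A pattern $P\subset S^1\times D^2$ sends a knot $K$ to its satellite $P(K)$, and
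so induces maps of the smooth concordance group $\Cs$ and of the topological
concordance group $\Ct$. Hedden conjectured that the only homomorphisms of $\Cs$
arising in this way are zero, the identity and reversal
\cite[Conjecture 1]{HP}. The same question is asked for $\Ct$ in \cite{Mil}.
Write $U$ for the unknot and $\eta$ for a meridian of the standard solid torus,
so that the winding number of $P$ is the linking number of $P(U)$ with $\eta$.

\begin{defn}
$\Delta_P(x,y)$ is the Alexander polynomial of the link $P(U)\cup\eta$, where
$x$ is the meridian of $P(U)$ and $y$ is the meridian of $\eta$.
\end{defn}

\noindent For winding number $\pm1$, the formulas of Torres \cite{Tor} and the
satellite formula \cite{LM} give, up to units,
\begin{enumerate}
\item $\Delta_P(x^{-1},y^{-1})\doteq\Delta_P(x,y)$,
\item $\Delta_P(x,1)\doteq\Delta_{P(U)}(x)$, and hence $\Delta_P(1,1)=\pm1$,
\item $\Delta_{P(K)}(t)\doteq\Delta_P(t,1)\,\Delta_K(t)$.
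\end{enumerate}

\noindent The variable $y$ disappears in (3) because it represents the longitude
of the companion, which dies in every metabelian quotient of a knot group. In
this paper we construct representations of slice disk groups in which such
longitudes survive. We use them to show that if $P$ is a homomorphism, then
$\Delta_P(x,y)$ satisfies a Fox--Milnor type condition in both variables. The
easiest version to apply is the following.

\begin{theorem}\label{thm:simple}
Let $P$ have winding number $\pm1$. Suppose that for some complex number $\omega$
with $|\omega|=1$ the polynomial $\Delta_P(x,\omega)$ is nonzero, its zeros on
the unit circle are simple, and the number of these zeros is $2$ modulo $4$. Then
$P$ induces a homomorphism of neither $\Ct$ nor $\Cs$.

In particular, the Mazur pattern $Q$ is not a homomorphism of $\Ct$: the knot
$Q(4_1\#8_1)$ is not topologically concordant to $Q(4_1)\#Q(8_1)$.
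\end{theorem}

\noindent A stronger statement requires some notation. Let
$\F=\bigcup_n\Q(y^{1/n})$. For $f\in\F[x^{\pm1}]$ put
$\bar f(x,y)=f(x^{-1},y^{-1})$, and let $\deg f$ be the span of $f$ in $x$. Call
$f$ \emph{symmetric} if $\bar f\doteq f$. A \emph{shear} of $f$ is a unit multiple
of $f(xy^r,y)$ with $r\in\Q$. For irreducible $f$, let $m_P(f)$ be the number of
irreducible factors of $\Delta_P$ in $\F[x^{\pm1}]$ which are shears of $f$,
counted with multiplicity.

For $n\geq1$ let $T_n$ be the twist knot with Alexander polynomial
$nt^2-(2n+1)t+n$, so that $T_1=4_1$ and $T_3=8_1$. Call $T_n$ \emph{admissible}
for $P$ if this polynomial is irreducible and does not divide $\Delta_{P(U)}$.
It is irreducible whenever $4n+1$ is not a square, so infinitely many $T_n$ are
admissible.

\begin{theorem}\label{thm:main}
Let $P$ have winding number $\pm1$, and suppose that $m_P(f)$ is odd for some
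symmetric irreducible $f\in\F[x^{\pm1}]$. If $K=T_m$ and $J=T_n$ are admissible
and $m\neq n$, then
$$
D=P(K\#J)\ \#\ {-P(K)}\ \#\ {-P(J)}
$$
bounds no locally flat disk in any integral homology $4$-ball. Consequently $P$
induces a homomorphism of neither $\Ct$ nor $\Cs$.
\end{theorem}

\noindent The hypothesis holds, for instance, whenever $\Delta_P$ is irreducible
over $\F$. The theorem does not prove Hedden's conjecture for every pattern of
winding number $\pm1$. Section 5.4 says what is left.

Earlier work on the conjecture falls into two groups. The first uses branched
covers. Lidman, Miller and Pinz\'on-Caicedo \cite{LMP} gave an obstruction in
terms of linking numbers of lifts of $\eta$, and Johanningsmeier, Kim and Miller
\cite{JKM} applied it to all even winding numbers not divisible by $8$. Cha and
Kim \cite{CK} treated iterated operators of winding number zero. In the
topological category, Miller used Casson--Gordon signatures to prove

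\begin{thm}[\cite{Mil}]
For each $w\neq\pm1$ there is a pattern $P$ of winding number $w$, with $P(U)$
slice, which does not induce a homomorphism of $\Ct$.
\end{thm}

\noindent Theorem \ref{thm:simple} supplies the two missing winding numbers. To
our knowledge no such example was known. Indeed, it was recorded in \cite{FMP} as
unresolved whether $P(K)$ is always topologically concordant to $P(U)\#K$ when the
winding number is one.

The second group uses Floer homology, and applies only to $\Cs$. It includes the
patterns of small crossing number in \cite{Mil}, a family of two-bridge patterns
\cite{Che}, Eldridge's squeezed patterns of winding number at least two
\cite{Eld}, and the following result of Chen, Zemke and Zhou.

\begin{thm}[{\cite[Theorem 9.1]{CZZ}}]
If $P(U)\cup\eta$ is an L-space link and $P$ induces a homomorphism of $\Cs$, then
this link is the unlink or a Hopf link.
\end{thm}

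\noindent Theorem \ref{thm:main} asks nothing of the Floer homology of the link,
and it gives new cases of the smooth conjecture as well.

Our framework is the noncommutative homology of Cochran, Orr and Teichner
\cite{COT}. The idea of separating the polynomials that occur in higher-order
Alexander modules is due to Cochran, Harvey and Leidy \cite{CHL}. Norm conditions
for \emph{concordant links} go back to Kawauchi \cite{Kaw}; see also \cite{CF}.
They do not apply directly here, since we are given no concordance of
$P(U)\cup\eta$.

\section{Requisite results on twisted homology}

Let $B$ be a finite dimensional $\Q$-vector space with an automorphism $t$ whose
eigenvalues are all real and positive. Let $C\subset\Lambda^2B$ be the generalized
eigenspace of $t$ for the eigenvalue $1$. Let $p:\Lambda^2B\to C$ be the
$t$-equivariant projection, and let $C_0\subset C$ be the subspace fixed by $t$.
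Make $N=B\times C$ into a group by
$$
(a,c)(a',c')=\big(a+a',\ c+c'+\tfrac12\,p(a\wedge a')\big).
$$
Then $C$ is central in $N$, and
\begin{equation}\label{eq:comm}
[(a,c),(a',c')]=(0,\,p(a\wedge a')).
\end{equation}
The map $\phi(a,c)=(ta,tc)$ is an automorphism of $N$. Put
$\Gamma=N\rtimes_\phi\Z$, and fix an element $\mu\in\Gamma$ which maps to $1\in\Z$
and acts on $N$ by $\phi$. The subgroup $C_0$ is central in $\Gamma$. We write it
multiplicatively when it appears inside a ring.

The group $\Gamma$ is poly-(torsion-free abelian). By \cite[\S2--3]{COT}, $\Q N$
is an Ore domain, with skew field of fractions $\K$, and
$$
R=\K[\mu^{\pm1};\phi]\supset\Q\Gamma
$$
is a left and right principal ideal domain, with an involution extending
$g\mapsto g^{-1}$. Modules are right modules, and \emph{dimension} means dimension
over $\K$. Finitely generated torsion $R$-modules have finite dimension, and hence
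finite length. The fraction field $k$ of $\Q C_0$ is central in $R$.

We first show that $\phi$ has few eigenvalues. The ordering used in the proof is
the one introduced for fibered knots by Perron and Rolfsen \cite{PR}.

\begin{lemma}\label{lem:eigen}
Let $k'$ be a finite extension of $k$, and extend $\phi$ linearly over $k'$ to
$\K'=\K\otimes_kk'$. Then $\K'$ is a skew field. If $\phi(d)=\gamma d$ with
$0\neq d\in\K'$ and $\gamma\in k'$, then $\gamma\in C_0$.
\end{lemma}

\pf After tensoring with $\mathbb R$, the action of $t$ on each of $B$ and $C/C_0$
is triangular with positive diagonal. The lexicographic order in a triangularizing
basis gives a $t$-invariant order on each. Call $(a,c)\in N/C_0$ positive if
$a>0$, or if $a=0$ and $c>0$. This is a two-sided order on $N/C_0$, and $\phi$
preserves it.

Let $A\subset\K$ be the subring generated by $N$ and $k$, and let
$A'=A\otimes_kk'$. Coset representatives of $C_0$ in $N$ form a $k'$-basis of
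$A'$. So each nonzero $u\in A'$ has a leading monomial $\lt(u)=\alpha g$, with
$\alpha\in k'^\times$ and $g\in N$. The monomials form a group, and
$$
\lt(uv)=\lt(u)\lt(v),\qquad \lt(\phi(u))=\phi(\lt(u)).
$$
In particular $A'$ is a domain. Taking common denominators, every element of
$\K'$ can be written as $us^{-1}$ with $u\in A'$ and $0\neq s\in A$. Rewriting
$s^{-1}u'$ in this form shows that a product of nonzero elements $us^{-1}$ and
$u's'^{-1}$ is nonzero. Thus $\K'$ is a domain of finite dimension over $\K$, and
so it is a skew field.

By the Ore condition in $A$, the formula $\lt(us^{-1})=\lt(u)\lt(s)^{-1}$ is well
defined. It commutes with $\phi$ and with scalars from $k'$. If
$\phi(d)=\gamma d$ and $\lt(d)=\alpha g$, then $\phi(g)=\gamma g$. Hence
$\gamma=\phi(g)g^{-1}$ is an element of $N$ which is a scalar, and so it lies in
$C_0$. \fin

\begin{lemma}\label{lem:simple}
Let $f,g\in k[x^{\pm1}]$ be irreducible. Then $R/f(\mu)R$ is a simple module of
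dimension $\deg f$. If $R/f(\mu)R\cong R/g(\mu)R$, then $g(x)\doteq f(zx)$ for
some $z\in C_0$.
\end{lemma}

\pf The dimension is given by the division algorithm. Let $k'$ be a splitting
field of $fg$, and let $R'=R\otimes_kk'=\K'[\mu^{\pm1};\phi]$. For
$\alpha\in k'^\times$ the module $S_\alpha=R'/(\mu-\alpha)R'$ is one dimensional
over $\K'$, and so it is simple. An isomorphism $S_\alpha\to S_\beta$ sends the
class of $1$ to the class of some nonzero $d\in\K'$. Compatibility with $\mu$ says
that $\phi(d)=(\beta/\alpha)d$. By Lemma \ref{lem:eigen},
\begin{equation}\label{eq:iso}
S_\alpha\cong S_\beta\quad\Longrightarrow\quad\beta/\alpha\in C_0 .
\end{equation}
The Chinese remainder theorem in $k'[x^{\pm1}]$ gives
$$
(R/f(\mu)R)\otimes_kk'\ \cong\bigoplus_{f(\alpha)=0}S_\alpha ,
$$
and $\mathrm{Gal}(k'/k)$ permutes the summands transitively.

No two summands are isomorphic. Indeed, suppose that $\alpha$ and $z\alpha$ are
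roots of $f$, with $z\in C_0$, and choose $\sigma$ in the Galois group with
$\sigma\alpha=z\alpha$. Then $\sigma^j\alpha=z^j\alpha$ for all $j$. Since $\sigma$
has finite order and $C_0$ is torsion-free, $z=1$.

It follows that every submodule of the direct sum is a sum of some of the
$S_\alpha$. A submodule of $R/f(\mu)R$ gives one which is Galois invariant, and so
is zero or everything. This proves simplicity. Finally, if
$R/f(\mu)R\cong R/g(\mu)R$, then by \eqref{eq:iso} the irreducible polynomials
$g(x)$ and $f(zx)$ have a common root for some $z\in C_0$. \fin

\noindent A homomorphism $\psi:\pi_1(Y)\to\Gamma$ defines the modules $H_*(Y;R)$.
Up to isomorphism they are unchanged by conjugating $\psi$. The next lemma is
\cite[Proposition 2.10]{COT}, applied to $Y$ relative to a circle.

\begin{lemma}\label{lem:torsion}
Let $Y$ have the homotopy type of a finite connected complex and the homology of a
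circle. If the composite $\pi_1(Y)\to\Gamma\to\Z$ is nonzero, then $H_*(Y;R)$ has
finite length.
\end{lemma}

\noindent For a module $S$ of finite length, let $S^\#$ be
$\mathrm{Ext}^1_R(S,R)$, made into a right module by the involution. This is an
exact duality on modules of finite length, and $(R/rR)^\#\cong R/\bar rR$ for
$r\neq0$.

\begin{defn}
Let $\Sc$ be a set of isomorphism classes of simple $R$-modules, closed under
$\#$. If $H_*(Y;R)$ has finite length, let $\nu_\Sc(Y)\in\Z/2$ be the total number
of its composition factors which lie in $\Sc$.
\end{defn}

\noindent The same definition applies to pairs. The count is additive in long
exact sequences, including Mayer--Vietoris sequences. The Fox--Milnor argument
now takes the following form.

\begin{lemma}\label{lem:parity}
Let $V$ be a compact oriented topological $4$-manifold with a homomorphism
$\pi_1(V)\to\Gamma$. If $H_*(V;R)$ has finite length, then
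$\nu_\Sc(\partial V)=0$.
\end{lemma}

\pf Poincar\'e--Lefschetz duality and universal coefficients over $R$ give
$H_i(V,\partial V;R)\cong H_{3-i}(V;R)^\#$. Hence
$\nu_\Sc(V,\partial V)=\nu_\Sc(V)$. Now use the exact sequence of the pair. \fin

\noindent We also need to know that two kinds of pieces contribute only small
composition factors. Part (b) is a case of Cochran's genus bound \cite{Coc}.

\begin{lemma}\label{lem:small}
In each of the following cases $H_*(Y;R)$ has finite length, and all of its
composition factors have dimension one.
\begin{enumerate}
\item[(a)] $Y=Y_0\times S^1$, where $Y_0$ is a finite connected complex and the
circle factor maps to a generator of $\Z$.
\item[(b)] $Y$ is the exterior of $T_n$, the meridian maps to a generator of $\Z$,
and the longitude has nontrivial image in $\Gamma$.
\end{enumerate}
\end{lemma}

\pf Let $m\in N\mu^{\pm1}$ be the image of the circle factor in (a), and of the
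meridian in (b).

(a) The chain complex of $Y$ is the cone of the injective map $m-1$ on
$C_*(Y_0;R)$. So $H_*(Y;R)$ is the homology of a complex whose terms are finite
sums of the one dimensional module $R/(m-1)R$.

(b) The knot $T_n$ bounds a plumbing $\Sigma$ of two unknotted annuli, and cutting
$Y$ along $\Sigma$ leaves a genus two handlebody $Y_1$. Each of $\Sigma$ and $Y_1$
is homotopy equivalent to a wedge of two circles. Their fundamental groups map
into $N$, and do so nontrivially because both contain the longitude. So each has
$H_0(-;\K)=0$ and, by Euler characteristic, $H_1(-;\K)\cong\K$. The
Mayer--Vietoris sequence then reads
$$
0\to H_2(Y;R)\to R\xrightarrow{\ a+bm\ }R\to H_1(Y;R)\to0,
$$
where $a,b\in\K$ come from the two push-offs of $\Sigma$, and the other homology
groups vanish. Lemma \ref{lem:torsion} shows that $a+bm\neq0$. So $H_2(Y;R)=0$,
and $H_1(Y;R)$ has dimension at most one. \fin

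\section{Analyzing the sum of satellites using the lemmas}

This section is devoted to the proof of the following.

\begin{prop}\label{prop:core}
Let $P$ have winding number $\pm1$, let $K=T_m$ and $J=T_n$ be admissible with
$m\neq n$, and let $D=P(K\#J)\#{-P(K)}\#{-P(J)}$. If $D$ bounds a locally flat
disk in an integral homology $4$-ball, then $m_P(f)$ is even for every symmetric
irreducible $f\in\F[x^{\pm1}]$ with $\deg f\geq2$.
\end{prop}

\pf

\step{I} \emph{The pieces of the zero surgery.}
Let $V$ be the exterior of the disk. It has the homology of a circle, and its
boundary $M$ is the zero surgery on $D$. Let $E$ be the exterior of
$P(U)\cup\eta$, and let $\Pi$ be a pair of pants.

The manifold $M$ is obtained by gluing the exteriors of the three summands of $D$
to $\Pi\times S^1$, with the circle factor as their common meridian. Each of these
exteriors is a copy of $E$ glued to the exterior of the companion, with $y$
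identified with the longitude of the companion. The exterior of $K\#J$ splits
further into $\Pi\times S^1$ and the exteriors of $K$ and $J$. So, ignoring
orientations, tori cut $M$ into
\begin{itemize}
\item three copies $E_1,E_2,E_3$ of $E$, with companions $K\#J$, $K$, $J$;
\item two exteriors of $K$ and two exteriors of $J$;
\item two copies of $\Pi\times S^1$.
\end{itemize}
Since the winding number is $\pm1$, the meridian of every companion generates
$H_1(V)\cong\Z$. In particular each $\Pi\times S^1$, and each cutting torus, has a
circle factor which generates $H_1(V)$.

\step{II} \emph{The coefficient system.}
Let $G=\pi_1(V)$, and let $G'$ be its commutator subgroup. The module
$H_1(V;\Q[t^{\pm1}])=H_1(G';\Q)$ is finite dimensional over $\Q$. Let $B_K$ and
$B_J$ be its primary summands for the distinct irreducible polynomials $\Delta_K$
and $\Delta_J$, and put $B=B_K\oplus B_J$. The roots of $nt^2-(2n+1)t+n$ are real
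and positive. So we may form $C$, $N$ and $\Gamma$ from $B$ as in Section 2.

The projection $G'\to B$ extends to a homomorphism $G\to B\rtimes\Z$ which sends a
meridian of $D$ to $(0,1)$. We claim that it lifts through the extension
$$
1\to C\to\Gamma\to B\rtimes\Z\to1 .
$$
The obstruction lies in $H^2(G;C)$, which injects into $H^2(V;C)$. As $t$ is
unipotent on $C$, this local system has a filtration whose quotients are the
trivial system $\Q$. Since $H^2(V;\Q)=0$, we get $H^2(V;C)=0$. (This is the
mechanism behind Stallings' theorem \cite{Sta}.)

Fix a lift $\psi:G\to\Gamma$. The image of the meridian acts on $N$ by $\phi$,
because $C$ is central in $N$. We take this image as $\mu$.

\step{III} \emph{The longitudes survive.}
Let $X$ be one of the two exteriors of $K$. The argument for $J$ is the same. We
use two standard facts about the rational Blanchfield form on
$H_1(M;\Q[t^{\pm1}])$. First, by the formulas for connected sums and satellites
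\cite{LM}, the module $H_1(X;\Q[t^{\pm1}])$ is an orthogonal summand, and the form
is nonsingular on it. Second, the kernel of the map to $H_1(V;\Q[t^{\pm1}])$ is
isotropic \cite[Theorem 4.4]{COT}. Since $H_1(X;\Q[t^{\pm1}])\cong
\Q[t^{\pm1}]/(\Delta_K)$ is simple, it therefore injects into $B_K$.

Write the longitude of $X$ as $[\alpha,\beta]$, where $\alpha$ and $\beta$ generate
the fundamental group of the genus one Seifert surface. The Seifert matrix is
nonsingular over $\Q$, so $\alpha$ and $\beta$ give a $\Q$-basis of
$H_1(X;\Q[t^{\pm1}])$. Their images $a,b\in B_K$ thus span a $t$-invariant plane.
The determinant of $t$ on this plane is the product of the roots of $\Delta_K$,
which is $1$. Hence $a\wedge b$ is a nonzero element of $C_0$. By \eqref{eq:comm},
$$
\psi([\alpha,\beta])=a\wedge b\ \in\ (C_0\cap\Lambda^2B_K)\setminus\{0\}.
$$
This element is central in $\Gamma$, so it does not depend on base paths.

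Let $\ell_i\in C_0$ be the image of the curve $y$ in $E_i$. Then $\ell_2$ is a
nonzero element of $\Lambda^2B_K$, and $\ell_3$ is a nonzero element of
$\Lambda^2B_J$. The longitude of $K\#J$ is a product of conjugates of the
longitudes of its summands. So $\ell_1$ has a nonzero component in each of
$\Lambda^2B_K$ and $\Lambda^2B_J$. In particular, \emph{any two of
$\ell_1,\ell_2,\ell_3$ are linearly independent over $\Q$.}

\step{IV} \emph{The representation is abelian on each $E_i$.}
Let $H$ be the kernel of $\pi_1(E_i)\to\Z$. Filling in $\eta$ turns $E_i$ into the
exterior of $P(U)$. Because the linking number is $\pm1$, this gives an exact
sequence
$$
\Q[t^{\pm1}]/(t-1)\to H_1(H;\Q)\to\mathcal A\to0,
$$
where $\mathcal A$ is the rational Alexander module of $P(U)$ and the image of the
first map is spanned by $y$.

By admissibility, $H_1(H;\Q)$ has no $\Delta_K$- or $\Delta_J$-primary part. So
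$H$ maps trivially to $B$, and $\psi(H)\subset C$. The resulting map
$H_1(H;\Q)\to C$ is $t$-equivariant, so it factors through the $(t-1)$-primary
summand. Since $\Delta_{P(U)}(1)\neq0$, that summand is spanned by $y$. Thus
$\psi(H)$ lies in the central subgroup $\Q\ell_i$.

Now $\pi_1(E_i)$ is generated by $H$ and $x$, so its image is abelian. After
conjugating, the representation factors through $H_1(E_i)$ as
$x\mapsto\mu^{\pm1}$, $y\mapsto\ell_i$.

\step{V} \emph{The homology of $E_i$.}
Suppose first that $x\mapsto\mu$. The assignments $x\mapsto\mu$ and
$y^r\mapsto\ell_i^r$ embed $\F[x^{\pm1}]$ in $R$. Over this commutative principal
ideal domain $R$ is torsion-free, and hence flat. So
$$
H_*(E_i;R)\cong H_*(E;\F[x^{\pm1}])\otimes_{\F[x^{\pm1}]}R .
$$
Here $H_0(E;\F[x^{\pm1}])=0$ because $y-1$ is a unit, and $H_1(E;\F[x^{\pm1}])$ is
a torsion module of order $\Delta_P\neq0$. The higher groups vanish, since $E$ is
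homotopy equivalent to a $2$-complex of Euler characteristic zero.

Every finite subset of $k$ lies in a purely transcendental extension of the image
of $\F$. So if $h$ is irreducible in $\F[x^{\pm1}]$, then $h(x,\ell_i)$ is
irreducible in $k[x^{\pm1}]$. By Lemma \ref{lem:simple}, the module
$$
S_{h,i}=R/h(\mu,\ell_i)R
$$
is simple of dimension $\deg h$. We conclude that \emph{the composition factors of
$H_*(E_i;R)$ are the $S_{h,i}$, as $h$ runs over the irreducible factors of
$\Delta_P$ with multiplicity.}

If instead $x\mapsto\mu^{-1}$, we replace $\ell_i$ by its inverse. Since
$\bar\Delta_P\doteq\Delta_P$, the same conclusion holds, and so does the
independence in step III.

\step{VI} \emph{Comparing the simple modules.}
We claim that $S_{h,j}\cong S_{g,i}$ only if $h$ is a shear of $g$. By Lemma
\ref{lem:simple}, such an isomorphism gives $z\in C_0$ with
$h(x,\ell_j)\doteq g(zx,\ell_i)$. Multiply by units so that $g=\sum g_a(y)x^a$ and
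$h=\sum h_a(y)x^a$ are polynomials in $x$ with nonzero constant terms, and with
coefficients in $\Q[y^r:r\in\Q]$. Then in $\Q C_0$ we have
$$
h_a(\ell_j)\,z^b\,g_b(\ell_i)=h_b(\ell_j)\,z^a\,g_a(\ell_i)
\qquad\text{for all }a,b .
$$
By step III there is a linear map $\theta:C_0\to\Q$ with
$\theta(\ell_i)=\theta(\ell_j)=1$. Apply the ring homomorphism
$c\mapsto y^{\theta(c)}$ to these identities. They become the statement that
$h(x,y)\doteq g(xy^{\theta(z)},y)$, which proves the claim.

\step{VII} \emph{The count.}
Let $f$ be symmetric and irreducible with $\deg f\geq2$, and put
$$
\Sc=\{\,S_{g,i}\ :\ g\text{ is a shear of }f,\ i=1,2,3\,\}.
$$
A shear $g$ of $f$ is again symmetric, so
$S_{g,i}^\#\cong S_{\bar g,i}=S_{g,i}$. Thus $\Sc$ is closed under $\#$. Lemmas
\ref{lem:torsion} and \ref{lem:parity} give $\nu_\Sc(M)=0$.

We compute the same number from the decomposition in step I. Every module in $\Sc$
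has dimension at least two. By Lemma \ref{lem:small}(a), the tori and the copies
of $\Pi\times S^1$ contribute nothing. By Lemma \ref{lem:small}(b) and step III,
neither do the four twist knot exteriors. By steps V and VI, each $E_i$
contributes $m_P(f)$. Therefore
$$
0=\nu_\Sc(M)=3\,m_P(f)\pmod 2,
$$
and $m_P(f)$ is even. \fin

\section{Simplifying the obstruction}

It remains to remove the restriction on the degree, and to put the obstruction in
a form which does not require factoring over $\F$. Throughout this section $P$ has
winding number $\pm1$.

\begin{lemma}\label{lem:even}
Every symmetric irreducible factor $f$ of $\Delta_P$ in $\F[x^{\pm1}]$ has even
degree.
\end{lemma}

\pf By Gauss's lemma we may take $f$ to be an irreducible divisor of $\Delta_P$ in
$\Z[x^{\pm1},y^{\pm1/n}]$ for some $n$. Then $f=\pm x^iy^j\bar f$ for some $i$ and
$j$. Also $f(1,1)=\pm1$, because $\Delta_P(1,1)=\pm1$. If $i$ were odd, the
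involution $(a,b)\mapsto(i-a,j-b)$ of the exponents would have no fixed point. The
coefficients of $f$ would then pair off up to sign, and $f(1,1)$ would be even. So
$i$ is even. Since $i$ is the sum of the highest and lowest exponents of $x$ in
$f$, their difference is even too. \fin

\noindent{\bf Proof of Theorem \ref{thm:main}:} If $m_P(f)$ is odd, then some
shear of $f$ divides $\Delta_P$. That shear is symmetric and has the same degree
as $f$, so $\deg f\geq2$ by Lemma \ref{lem:even}. Proposition \ref{prop:core} now
shows that $D$ is not slice in any homology ball. If $P$ induced a homomorphism of
$\Cs$ or of $\Ct$, then $D$ would be topologically slice. \fin

\begin{prop}\label{prop:tidy}
Suppose that $m_P(f)$ is even for every symmetric irreducible $f$. Then
\begin{enumerate}
\item[(a)] $\Delta_P$ has an even number of irreducible factors in
$\F[x^{\pm1}]$;
\item[(b)] for all but finitely many $\omega$ on the unit circle, the number of
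zeros of $\Delta_P(x,\omega)$ on the unit circle is divisible by $4$.
\end{enumerate}
Both counts are with multiplicity.
\end{prop}

\pf A factor $h$ which is not symmetric occurs exactly as often as $\bar h$. The
symmetric factors fall into shear classes, each of even size. This proves (a).

For (b), write $\omega=e^{is}$ with $0\leq s<2\pi$, and evaluate $y^r$ as
$e^{irs}$. A nonzero element of $\F$ has only finitely many zeros and poles in
this interval. So, after discarding finitely many $s$, we may specialize the
factorization of $\Delta_P$ and the shear relations among the factors, without
changing any degree. We may also assume that $h$ and $\bar h$ remain coprime for
each factor $h$ which is not symmetric.

The coefficients are real, so $\alpha$ is a zero of $h(x,\omega)$ exactly when
$1/\bar\alpha$ is a zero of $\bar h(x,\omega)$, with the same multiplicity. Thus a
factor which is not symmetric has no zeros on the unit circle. For a symmetric
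factor the zeros off the circle come in pairs, so by Lemma \ref{lem:even} the
number on the circle is even. A shear only rotates the zeros. Each shear class
therefore contributes an even number of equal even terms. \fin

\noindent{\bf Proof of Theorem \ref{thm:simple}:} For every $\omega'$ on the unit
circle, the zeros of $\Delta_P(x,\omega')$ are invariant under
$\alpha\mapsto1/\bar\alpha$. So a simple zero on the circle stays on the circle
when $\omega'$ moves slightly away from $\omega$. By compactness no other zeros
appear there. Hence the count is $2$ modulo $4$ for all $\omega'$ near $\omega$.
By Proposition \ref{prop:tidy}(b), $m_P(f)$ is odd for some symmetric irreducible
$f$, and Theorem \ref{thm:main} applies. The Mazur pattern is treated in Section
5.1. \fin

\section{Special cases}

Write $b(p,q)$ for the two-bridge link with Schubert form $p/q$. Its components
are unknotted, so it defines a pattern with $P(U)=U$, and both $4_1$ and $8_1$ are
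admissible. The polynomials quoted below are those of the link tables \cite{Rol}.
A change of orientation replaces $y$ by $y^{-1}$, which does not affect our
hypotheses.

\subsection{When $P$ is the Mazur pattern}
The link of the Mazur pattern $Q$ is $b(14,5)=7^2_1$, and
$$
\Delta_Q\doteq(y^2-y)\,x^2-(y^2-y+1)\,x+(1-y).
$$
At $y=-1$ this is $2x^2-3x+2$, which has two simple zeros on the unit circle. By
the proof of Theorem \ref{thm:simple}, the hypothesis of Theorem \ref{thm:main}
holds. So $Q(4_1\#8_1)$ is not topologically concordant to $Q(4_1)\#Q(8_1)$.

\subsection{When $\Delta_P$ has degree two in $x$}
Suppose that the discriminant of $\Delta_P$ with respect to $x$ has a nonzero root
of odd multiplicity. This remains true after substituting $y^n$ for $y$, so the
discriminant is not a square in $\F$. Then $\Delta_P$ is irreducible over $\F$,
and by Proposition \ref{prop:tidy}(a) and Theorem \ref{thm:main}, $P$ is not a
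homomorphism of either group.

For example, the amphichiral link $b(34,13)=8^2_8$ has linking number $\pm1$ and
$$
\Delta_P\doteq1+(2-x-x^{-1})(2-y-y^{-1}).
$$
This is positive on the whole torus $|x|=|y|=1$, so Theorem \ref{thm:simple} says
nothing. However, the discriminant is $9-4y-4y^{-1}$, whose roots are simple. So
this pattern is not a homomorphism of $\Cs$ or of $\Ct$.

\subsection{When $P$ is a composite}
Let $P_1$ and $P_2$ have winding number $1$. The exterior of $P_1\circ P_2$ is the
union of the two exteriors along a torus which is acyclic over $\F[x^{\pm1}]$. So
$\Delta_{P_1\circ P_2}\doteq\Delta_{P_1}\Delta_{P_2}$ in that ring, and
$$
m_{P_1\circ P_2}(f)=m_{P_1}(f)+m_{P_2}(f).
$$
Thus no odd iterate of either pattern above, oriented to have winding number $1$,
is a homomorphism of $\Ct$. More generally, if $P_1$ satisfies the hypothesis of
Theorem \ref{thm:main}, then for \emph{every} pattern $P_2$ of winding number $1$,
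at least one of $P_2$ and $P_1\circ P_2$ fails to be a homomorphism.

\subsection{When all the multiplicities are even}
Here our argument gives no information. This case includes every pattern with
$\Delta_P\doteq g\bar g$, and in particular those with $\Delta_P\doteq1$, whose
links are topologically concordant to the Hopf link \cite{Dav}. It also includes
the even iterates of the Mazur pattern. Hedden's conjecture for such patterns is
not decided by this paper.

\end{document}
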